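\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ETHs}{\ensuremath{\mathrm{ETH}^*}}

\title{A Manipulation Trichotomy for Convex and Concave Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of unweighted coalitional manipulation for all
scoring rules given by a convex or concave sequence of points. Under the
almost-everywhere form of the exponential time hypothesis, the problem is in P
exactly if the sequence has finitely many values, is NP-complete exactly if an
explicit parameter, the depth, grows polynomially, and is NP-intermediate in all
other cases.

The depth is not the number of different coefficients. For example, the rule that
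awards $-2^{j^2}$ points for place $j$ can be manipulated in time
$N^{O(\log N)}$ on inputs of length $N$, and this is optimal under ETH. We also
prove, assuming only $\mathrm{P}\ne\mathrm{NP}$, the conjecture of Hemaspaandra
and Schnoor that manipulation of pure scoring rules has no dichotomy.
\end{abstract}

\section*{Introduction}

In a scoring rule, each place in a vote is worth a certain number of points, and
the candidates with the highest total win. The manipulation problem asks whether
a coalition that knows the other votes can make a given candidate a winner. For
weighted voters, its complexity is known for every scoring vector \citep{HH}. For
unweighted voters, there are dichotomy theorems for possible winners
\citep{BD,BR}, for control by adding voters \citep{HHS}, and for control by
deleting voters and bribery \citep{HS}. Manipulation has resisted classification.
It is in P if the number of different coefficients is bounded \citep{HS}, and it
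is NP-complete for a rule designed for that purpose \citep{XCP} and for Borda
\citep{BNW,DKNW}. \citet{HS} ask for a complete characterization, conjecture that
it is not a dichotomy, and ask as a first step whether their polynomial-time
cases are the only ones.

In this paper, we give the complete characterization for rules in which the
points for a place do not depend on the number of candidates, and the gaps
between consecutive places are eventually monotone. This class contains Borda,
Dowdall's rule $(1,\frac12,\frac13,\dots)$, the geometric rules \citep{KIN},
$t$-approval, and every finite points table followed by zeros. Within this class,
under the hypothesis named in the abstract, the known polynomial-time cases are
indeed the only ones. The other rules split into NP-complete and NP-intermediate
ones, and there are infinitely many different intermediate complexities.

The intermediate cases need neither padding nor diagonalization. They include
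rules given by one-line formulas, with all coefficients different. Call the number
of points lost by being ranked $j$th instead of second the \emph{penalty} of place
$j$. What matters is the last place at which the ratio of two consecutive
penalties is at most the input length. All larger penalties can be handled by a
greedy algorithm, however many there are. Conversely, a single such ratio makes
the places before it hard. So the rule with points $-2^j$ is NP-complete, while
the rule with points $-2^{j^2}$ has complexity $N^{\Theta(\log N)}$ under ETH.
Complexity of this order is known from problems such as computing the VC
dimension \citep{PY}.

We do not classify all pure scoring rules. For that larger class we prove the
no-dichotomy conjecture from $\mathrm{P}\neq\mathrm{NP}$, and we answer the
first-step question in the negative.

The paper is organized as follows. Section~\ref{s:prelim} gives definitions, and
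Section~\ref{s:tri} states the trichotomy. Section~\ref{s:alg} contains the
algorithm and Section~\ref{s:hard} the reductions. Section~\ref{s:beyond} treats
rules that are neither convex nor concave, and Section~\ref{s:open} lists open
questions. Proofs omitted from the main text are in the appendix.

\section{Preliminaries}\label{s:prelim}

A vote is a linear order on $m$ candidates. Under a scoring vector
$(\alpha_1,\dots,\alpha_m)$, the candidate in place $j$ receives $\alpha_j$
points, and all candidates with the highest total are winners.

A \emph{points sequence} is a nonincreasing sequence
$\alpha=(\alpha_1,\alpha_2,\dots)$ of rationals such that $\alpha_j$ can be
computed in time polynomial in $j$. It defines the rule that uses
$(\alpha_1,\dots,\alpha_m)$ for $m$ candidates. In the terminology of \citet{HS},
this is a pure, polynomial-time uniform generator. The \emph{gaps} of $\alpha$ are
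the numbers $\alpha_j-\alpha_{j+1}$. We call $\alpha$ \emph{convex} if its gaps are
nonincreasing from some point on, and \emph{concave} if they are nondecreasing
from some point on.

\begin{definition}
In \emph{$\alpha$-manipulation} we are given candidates, a list of votes, a
candidate $p$, and a list of $k$ manipulators. The question is whether the
manipulators can vote so that $p$ is a winner.
\end{definition}

The problem is in NP. We write $N$ for the input length, so $k,m\le N$. We may
assume that all manipulators rank $p$ first. Moreover, only the multiset of
places that each other candidate receives matters. Indeed, an assignment that
uses each place $k$ times and gives each candidate $k$ places is a $k$-regular
bipartite multigraph, so by K\H{o}nig's theorem it splits into $k$ votes
\citep[cf.][]{DKNW}.

\begin{definition}
The \emph{penalty} of place $j\ge2$ is $u_j=\alpha_2-\alpha_j$. The \emph{depth}
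of $\alpha$ is the nondecreasing function
\[
w(N)=\max\bigl(\{2\}\cup\{\,j : 2\le j\le N,\ u_{j+1}\le N u_j\,\}\bigr).
\]
\end{definition}

Consider algorithms that receive a number $n$ and a 3-CNF formula with at most $n$
clauses, and stop after $2^{\delta n}$ steps. Say that such an algorithm
\emph{fails at $n$} if it does not decide satisfiability correctly for all these
formulas. The exponential time hypothesis (ETH) says that, for some $\delta>0$,
every such algorithm fails at infinitely many $n$ \citep{IPZ}. Its
almost-everywhere form, \ETHs, says that, for some $\delta>0$, every such
algorithm fails at all but finitely many $n$. We use \ETHs{} because the depth of
an irregular sequence may alternate between slow and fast growth. A problem in NP
is \emph{NP-intermediate} if it is neither in P nor NP-hard, even under
polynomial-time Turing reductions. Logarithms are to base $2$.

\section{Manipulation Trichotomy}\label{s:tri}

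\begin{theorem}\label{t:tri}
Let $\alpha$ be a convex or concave points sequence.
\begin{enumerate}
\item If $\alpha$ has finitely many values, then $\alpha$-manipulation is in P.
\item If $\alpha$ has infinitely many values and there is a $\gamma>0$ with
$w(N)\ge N^\gamma$ for all large $N$, then $\alpha$-manipulation is NP-complete.
\item Otherwise, assuming \ETHs, $\alpha$-manipulation is NP-intermediate.
\end{enumerate}
\end{theorem}

The first case is due to \citet{HS}. The following unconditional result shows that
the depth also locates the intermediate problems.

\begin{theorem}\label{t:depth}
There is an absolute constant $\varepsilon>0$ such that the following holds for
every convex or concave points sequence $\alpha$ with infinitely many values.
\begin{enumerate}
\item $\alpha$-manipulation can be solved in time $N^{O(w(N))}$.
\item Given $N$ and a 3-CNF formula with at most $w(N)^\varepsilon$ clauses, one
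can compute in time $N^{O(1)}$ an instance of $\alpha$-manipulation that is
positive if and only if the formula is satisfiable.
\end{enumerate}
\end{theorem}

For regularly growing sequences, ordinary ETH is enough.

\begin{corollary}\label{c:ex}
\begin{enumerate}
\item Manipulation is NP-complete for every convex sequence with infinitely many
values, and for $\alpha_j=-r^j$ for every rational $r>1$.
\item For $\alpha_j=-j!$, manipulation is NP-complete, but it is in P for every
fixed number of manipulators.
\item For $\alpha_j=-2^{j^2}$, manipulation can be solved in time $N^{O(\log N)}$,
and under ETH it cannot be solved in time $N^{o(\log N)}$.
\item Under ETH, the sequences $\alpha_j=-2^{\lfloor j^{1+1/c}\rfloor}$,
$c=1,2,\dots$, give infinitely many NP-intermediate manipulation problems that are
pairwise inequivalent under polynomial-time reductions.
\end{enumerate}
\end{corollary}

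\section{An Algorithm for Steep Penalties}\label{s:alg}

Our algorithm applies to all scoring vectors. For $b=d$, the next theorem is the
dynamic programming result of \citet{HS}. Greedy methods for widely spaced item
sizes are classical in bin packing \citep{CGJ}. Here greediness alone is not
enough, because each candidate receives only $k$ places.

\begin{theorem}\label{t:alg}
Let $0=\pi_0<\pi_1<\dots<\pi_d$ be the different penalties of a scoring vector for
$m$ candidates. If $\pi_j>k\pi_{j-1}$ for all $j>b$, then manipulation by $k$
voters can be decided in time $(km)^{O(b+1)}$ times a polynomial in the size of
the election and the vector.
\end{theorem}

\begin{proof}
The places $2,\dots,m$ of the $k$ votes form a supply of items, whose values are
their penalties. Each candidate $t\ne p$ must receive at most $k$ items of total
value at least $D_t=\mathit{score}(t)-\mathit{score}(p)-k(\alpha_1-\alpha_2)$.
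Unused items can be handed out afterwards. Call $\pi_1,\dots,\pi_b$ the
\emph{core}.

\emph{Thresholds.} For a vector $x=(x_d,\dots,x_{b+1})$ of nonnegative integers
with sum $|x|\le k$, put $\mathit{reach}(x)=\sum_jx_j\pi_j+(k-|x|)\pi_b$. If $x$ is
lexicographically larger than $x'$, then $\sum_jx_j\pi_j>\mathit{reach}(x')$,
because $\pi_j>k\pi_{j-1}$ at the first index where they differ. Let $\tau_t$ be
the lexicographically least vector with $\mathit{reach}(\tau_t)\ge D_t$. We compute
it coordinate by coordinate, and reject if there is none. A candidate $t$ whose
items outside the core are counted by $x$ is satisfied if and only if either $x$
is lexicographically larger than $\tau_t$, or $x=\tau_t$ and its at most
$k-|\tau_t|$ core items make up the rest of $D_t$.

Hence the instance is positive if and only if the following game can be won.
Initially every $t\ne p$ is \emph{active}. In rounds $j=d,\dots,b+1$, every active
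$t$ must take $\tau_{t,j}$ items of value $\pi_j$. Each further such item may be
used to \emph{release} an active candidate, who then needs nothing more. (If this
would be the candidate's $(k+1)$st item, then the first $k$ already meet the
demand.) At the end, the core must satisfy the candidates that are still active.

\emph{Greedy plays.} The \emph{tail} of $t$ in round $j$ is
$(\tau_{t,j-1},\dots,\tau_{t,b+1})$. A play is \emph{greedy} if every round releases
as many candidates as possible, in lexicographically decreasing order of tails,
with ties broken arbitrarily. If some play wins, then some greedy play wins.
Releasing more candidates never hurts. So suppose that round $j$ releases $t$ and
keeps $t'$, although $t'$ has a larger tail, the first difference being at index
$i$. Release $t'$ instead. If $t'$ used to be released before round $i$, release $t$
in that round. Otherwise release $t$ in round $i$, which takes
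$\tau_{t,i}+1\le\tau_{t',i}$ items. No round uses more items than before, and the
final active set does not grow. Apply this exchange round by round.

\emph{Breaking ties.} In each round, group all candidates into \emph{classes} of
equal tail. Each class is a union of classes of the previous round, and the last
round has a single class. So the classes form a tree whose leaves are the
candidates. By induction on the rounds, the number $n_\Gamma$ of members of a class
$\Gamma$ that are active after its round is the same in all greedy plays. We
compute these numbers from one play, and reject if it runs out of items. A set $F$
is the final active set of a greedy play if and only if
$|F\cap\Gamma|\le n_\Gamma$ for all $\Gamma$, with equality at the root. For
sufficiency, always release candidates outside $F$ first. (If $b=d$, there is only
a root, and $F$ consists of all $t\neq p$.)

We search for a suitable $F$ bottom-up. For each node we store the possible pairs
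consisting of the number of members of $F$ below it and the vector of core items
they use. A leaf $t$ stores $(0,0)$, and $(1,y)$ for each core vector $y$ that
satisfies $t$. An inner node $\Gamma$ adds the pairs of its children, one child at
a time, and discards sums that exceed $n_\Gamma$ or the supply. There are at most
$m(km+1)^b$ pairs per node.
\end{proof}

\section{Hardness}\label{s:hard}

\subsection{Allocation problems}

We build all reductions in the following model, which refines the scheduling view
of \citet{XCP}. Fix \emph{levels} $0=v_0<v_1<\dots<v_{n-1}$. An \emph{allocation
instance} consists of a multiset of levels, called \emph{items}, and a list of
\emph{bins}. Each bin has a \emph{template}, which is a nonempty multiset of
levels. The size of the template is the \emph{room} of the bin, and the number of
items equals the total room. A solution distributes the items so that every bin
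receives as many items as its room. In a \emph{covering} instance, their sum must
be at least the sum of the bin's template. In a \emph{packing} instance, it must be
at most that sum. An instance is \emph{full} if it has $n$ bins of the same room
$k$, and $k$ items of each level.

\begin{lemma}\label{l:real}
Let $a\ge2$, $m=a+n$ and $\alpha_{a+1}>\dots>\alpha_m$. Every full covering instance
over the levels $v_i=\alpha_{a+1}-\alpha_{a+1+i}$, and every full packing instance
over the levels $v_i=\alpha_{m-i}-\alpha_m$, can be turned into an equivalent
instance of $\alpha$-manipulation in time polynomial in $m$ and $k$.
\end{lemma}

The difficulty with manipulation is that only full instances occur. Every
coefficient has to be handed out $k$ times, and all bins have the same room. The
next lemma removes both restrictions. Call the levels \emph{$s$-doubling} if the
differences $v_{i+1}-v_i$ are nondecreasing and $v_{i+s}\ge2v_i$ whenever $i+s<n$.
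In this case,
\begin{equation}\label{e:gap}
v_{i+1}-v_i\ \ge\ \frac{v_{i+1}}{i+1}\ \ge\ \frac{v_i}{i}\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{l:sim}
Let $v_0,\dots,v_{n-1}$ be $s$-doubling. Let $I$ be a covering or packing instance
with $k$ items that uses only the levels $v_0,\dots,v_J$, where $J\geq1$. If
$n\ge(10kJs)^2$, then $I$ can be turned in polynomial time into an equivalent full
instance of the same kind over $v_0,\dots,v_{n-1}$, with room $k$.
\end{lemma}

The idea is to fill the unwanted room with large items of very different sizes,
whose placement is forced.

\subsection{Hardness: flat windows}

A \emph{flat window} of length $\nu$ is a run of $\nu$ consecutive places, starting
after place $2$, in which all gaps are positive and the largest is less than
$1+1/(2\nu)$ times the smallest. For flat windows we adapt the reduction for Borda
of \citet{BNW} and \citet{DKNW}. It starts from \textsc{Permutation Sum}: given
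$X_1,\dots,X_\nu\in\{2,\dots,2\nu\}$ with sum $\nu(\nu+1)$, are there permutations
$\rho,\rho'$ of $\{1,\dots,\nu\}$ with $\rho(t)+\rho'(t)=X_t$ for all $t$? This
problem is NP-complete \citep{YHL}.

\begin{lemma}\label{l:flat}
Given a flat window of length $\nu$ that ends at place $m$, instances of
\textsc{Permutation Sum} of length $\nu$ reduce to $\alpha$-manipulation in time
polynomial in $m$.
\end{lemma}

\begin{proof}
Take the covering levels $v_0,\dots,v_{\nu-1}$ of the window, with two items of each
level. The number $v_x+v_y$ is a sum of $x+y<2\nu$ gaps. So by flatness, a pair with
a larger index sum has a strictly larger value. Give bin $t$ the template
$\{v_x,v_y\}$ of least value among those with $x+y=X_t-2$. A pair satisfies this bin
exactly if its index sum is at least $X_t-2$. The indices of all items add up to
$\sum_t(X_t-2)$, so in a solution equality holds everywhere. By K\H{o}nig's theorem,
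solutions correspond to the required permutations. Now apply Lemma~\ref{l:real}.
\end{proof}

\subsection{Hardness: convex sequences}

If there is no flat window, then the levels are doubling, and we reduce from
three-dimensional matching (3DM), which is NP-complete \citep{GJ}. An instance is a
set of $q\ge K$ triples $t=(t_1,t_2,t_3)$ with $t_r\in I_r=\{(r-1)K+1,\dots,rK\}$.
The question is whether $K$ of them cover $1,\dots,3K$. Convex sequences lead to
packing instances.

\begin{lemma}\label{l:convex}
Over $s$-doubling levels, a 3DM instance reduces in polynomial time to a packing
instance with $q^{O(1)}$ items that uses only the first $(qs)^{O(1)}$ levels.
\end{lemma}

\subsection{Hardness: concave sequences}

Concave sequences lead to covering instances. Theorem~\ref{t:alg} shows that a
reduction must use two levels $0<A<A'$ whose ratio is not too large. We use such a
pair to enforce one linear equation. Let $g=\lceil A'/A\rceil+1$ and fix an integer
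$C\ge1$. For $0\le c\le C$, the \emph{share} of weight $c$ consists of $c$ copies of
$A'$ and $g(C-c)$ copies of $A$. The \emph{supply} for $K$ bins and target $T\le KC$
consists of $T$ copies of $A'$ and $g(KC-T)$ copies of $A$. Thus $K$ shares whose
weights add up to $T$ form exactly the supply.

\begin{lemma}\label{l:bal}
Let $S$ be a set of $K$ bins, where the template of $t\in S$ consists of the share of
weight $c_t$ and at most $\ell$ further entries. Suppose that these bins are covered
using only items of the supply and other items of total value less than $A$.
\begin{enumerate}
\item We have $\sum_{t\in S}c_t\ge T$, and bin $t$ receives at least
$c_t-\ell A/(A'-A)$ copies of $A'$.
\item If $A'-A>\ell A$, then $\sum_{t\in S}c_t=T$, and every bin of $S$ receives
exactly its share from the supply.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\sum_{t\in S}c_t$. Comparing total values gives
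$cA'+g(KC-c)A<TA'+g(KC-T)A+A$, that is, $(T-c)(gA-A')<A$. Since $gA-A'\ge A$, we get
$c\ge T$. Suppose that bin $t$ receives $a_t$ copies of $A'$ and that its share has
$r$ entries. Its items have value at most $a_tA'+(r+\ell-a_t)A$, and its template has
value at least $c_tA'+(r-c_t)A$. Hence $(c_t-a_t)(A'-A)\le\ell A$.

If $A'-A>\ell A$, this gives $a_t\ge c_t$. As $\sum_ta_t\le T\le c$, equality holds
throughout. The other items have total value less than $A$, so bin $t$ also needs
$g(C-c_t)$ copies of $A$. This exhausts the supply.
\end{proof}

One pair suffices for 3DM, however fast the levels below it grow.

\begin{lemma}\label{l:one}
Let the levels be $s$-doubling, and let $v_{i+1}\le Rv_i$, where $R\geq2$ and
$i>6Ks+2s\lceil\log(24iK^2)\rceil$. Then a 3DM instance reduces in polynomial time to
a covering instance with $(qiR)^{O(1)}$ items that uses only the first
$(qiRs)^{O(1)}$ levels.
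\end{lemma}

If the depth is very small, Lemma~\ref{l:one} does not rule out polynomial time. We
then use many pairs at once. An \emph{$L$-step} is an even index $i\geq2$ such that
$2^L\le v_{i+2}/v_i\le2^{1.1L}$ and both $v_{i+1}/v_i$ and $v_{i+2}/v_{i+1}$ are at
least $2$. \textsc{Multicolored Clique} asks whether a graph with vertex classes
$V_1,\dots,V_b$ has a clique with one vertex from each class.

\begin{lemma}\label{l:many}
Let $L$ exceed a suitable absolute constant, and let $2\le b\le L/10$. Given $12b$
$L$-steps below $2^L$, an instance of \textsc{Multicolored Clique} with $b$ classes of
size at most $2^{L/20}$ reduces in time $2^{O(L)}$ to a covering instance with at most
$2^{2L}$ items. It uses only $v_0$ and the levels of these steps. The constant in the
exponent does not depend on $b$.
\end{lemma}

The proof arranges choices in a grid, as in \citet{Marx}. It tests equality of many
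numbers with one sum by the convexity idea of \citet{Beh}; non-averaging sets were
used in a similar way for unary bin packing by \citet{JKMS}.

\section{Beyond Convex and Concave Rules}\label{s:beyond}

If we allow arbitrary points sequences, the no-dichotomy conjecture follows from the
weakest possible assumption, by the delayed diagonalization of \citet{Lad}.

\begin{theorem}
If $\mathrm{P}\ne\mathrm{NP}$, then there is an integer points sequence whose
manipulation problem is NP-intermediate.
\end{theorem}

\begin{proof}
Start with $\alpha_1=0$ in stage $0$. Given $\alpha_1,\dots,\alpha_m$, search for a
\emph{witness} for the current stage. In stage $2i$, a witness is an instance of
$\alpha$-manipulation on which the $i$th clocked polynomial-time machine errs. In stage
$2i+1$, it is a formula whose satisfiability is decided wrongly by the $i$th clocked
polynomial-time oracle machine with oracle $\alpha$-manipulation. The search examines
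all strings in order, by brute force, and stops after $m$ steps. So it meets only
elections with at most $m$ candidates, whose scoring vectors are known. If it finds a
witness, move to the next stage. Then put $\alpha_{m+1}=\alpha_m-1$ if the stage is
even, and $\alpha_{m+1}=\alpha_m$ if it is odd. This defines a points sequence.

A stage that lasts forever has no witness, since a witness would be found for large
$m$. If this stage is even, then all late gaps equal $1$. The problem is then
NP-complete by Theorem~\ref{t:tri}(2), and it is decided by a polynomial-time machine.
If the stage is odd, then the problem is in P by Theorem~\ref{t:tri}(1), and
satisfiability reduces to it. Both cases give $\mathrm{P}=\mathrm{NP}$. So every stage
ends with a witness, which proves the theorem.
\end{proof}

The description of the polynomial-time cases in Theorem~\ref{t:tri} does not extend to
all sequences. Our counterexample uses $n$-fold integer programming, which was applied
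to voting by \citet{KKM}.

\begin{theorem}
For $\alpha_j=-\lfloor(\log j)^{1/4}\rfloor$, which has infinitely many values,
manipulation is in P.
\end{theorem}

\begin{proof}
An $n$-fold integer program with $r$ global constraints, $s$ local constraints per
block, and matrix entries of absolute value at most $\Delta$ can be solved in time
$(rs\Delta)^{O(r^2s+rs^2)}$ times a polynomial in its length \citep{EHK}. The penalties
lie in $\{0,\dots,d\}$, where $d=\lceil(\log m)^{1/4}\rceil$. Use one block for each
candidate $t\neq p$, with nonnegative variables $x_{t,0},\dots,x_{t,d},y_t$ and local
constraints $\sum_jx_{t,j}=k$ and $\sum_jjx_{t,j}-y_t=D_t$. Here $D_t$ is as in
Section~\ref{s:alg}. For each $j$, a global constraint sets $\sum_tx_{t,j}$ to the
number of items of value $j$. The factor above is $(2d)^{O(d^2)}=m^{O(1)}$.
\end{proof}

\section{Open Questions}\label{s:open}

The classification of all pure generators remains open. Theorem~\ref{t:alg} holds for
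all of them, but our reductions need monotone gaps, and they need a supply of extreme
coefficients to pad with. For the rules studied here, it would be interesting to
classify the problem for each fixed number of manipulators.
Corollary~\ref{c:ex}(2) shows that the answer differs from Theorem~\ref{t:tri}. We
also do not know whether ETH can replace \ETHs{} in Theorem~\ref{t:tri}.

\appendix
\section*{Appendix}

Section~\ref{a:main} derives the results of Section~\ref{s:tri} from the lemmas.
Section~\ref{a:aux} proves the two lemmas on full instances, and Section~\ref{a:red}
proves the remaining reductions.

\section{Proof of the Trichotomy}\label{a:main}

Let $\alpha$ be convex or concave with infinitely many values. Then there is a constant
$a\ge2$ such that the gaps from place $a+1$ on are positive and monotone. We use the
packing levels of Lemma~\ref{l:real} if $\alpha$ is convex, and the covering levels
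otherwise. In both cases the differences $v_{i+1}-v_i$ are nondecreasing. If $\alpha$ is
convex, its gaps are bounded, so $w(N)=N$ for all large $N$.

\subsection{Proof of Theorem~\ref{t:depth}}

For $w(N)<j<m$ we have $u_{j+1}>Nu_j\ge ku_j$. So Theorem~\ref{t:alg} applies with
$b\le w(N)$, which proves the first claim.

For the second claim, we may assume that $w(N)$ exceeds any given constant, since
otherwise we can decide the formula directly. Transform the formula both into an
instance of \textsc{Permutation Sum} of length $\nu\ge3$ and into an instance of 3DM with
$q$ triples. For a suitable absolute $\varepsilon$, we have $\nu,q\le w(N)^{1/4}$. Put
$s=2\nu^2$. Let the number $n$ of levels be a fixed power of $N$, large enough for the
applications of Lemma~\ref{l:sim} below.

If the places $a+1,\dots,a+n$ contain a flat window of length $\nu$, apply
Lemma~\ref{l:flat}. Otherwise the differences $v_{i+1}-v_i$ grow by a factor of at least
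$1+1/(2\nu)$ every $\nu$ indices, and so they at least double every $s$ indices. Summing
them shows that the levels are $s$-doubling.

If $\alpha$ is convex, apply Lemma~\ref{l:convex}. If it is concave, put $j=w(N)$ and
$i=j-a-1$, so that $v_i=u_j-u_{a+1}$. The penalties are unbounded and $j$ is large, so
$u_j\ge2u_{a+1}$. Therefore $v_{i+1}\le u_{j+1}\le Nu_j\le2Nv_i$. Since
$Ks\le2w(N)^{3/4}$, Lemma~\ref{l:one} applies with $R=2N$. In both cases the number of
items and the largest index used are polynomial in $N$. Finish with Lemmas~\ref{l:sim}
and~\ref{l:real}. \qed

\subsection{Proof of Theorem~\ref{t:tri}}

The first case follows from Theorem~\ref{t:alg} with $b=d$, and the second from
Theorem~\ref{t:depth}(2). Consider the third case.

\emph{The problem is not NP-hard.} Suppose that a Turing reduction decides formulas with
at most $n$ clauses in time $n^c$. There are infinitely many $N$ with $w(N)<N^{1/(2c)}$.
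For $n=\lfloor N^{1/c}\rfloor$, all queries have length at most $N$. By
Theorem~\ref{t:depth}(1) they can be answered in time $2^{O(\sqrt n\log n)}$,
contradicting \ETHs.

\emph{The problem is not in P.} Suppose it is. Assume first that
$w(N)\ge(\log N)^{2/\varepsilon}$ for infinitely many $N$. Given a formula with at most
$n$ clauses, apply Theorem~\ref{t:depth}(2) with $N=\lfloor2^{\sqrt{n+1}}\rfloor$. Since
$w$ is nondecreasing, this is permitted for infinitely many $n$. It decides the formula
in time $2^{O(\sqrt n)}$, contradicting \ETHs.

So $w(N)<(\log N)^{2/\varepsilon}$ for all large $N$, and $\alpha$ is concave. For large
$j$, the number $N=\max(j,\lceil u_{j+1}/u_j\rceil)$ satisfies $w(N)\ge j$. Hence
$u_{j+1}/u_j\ge2^{j^{\varepsilon/2}}-1$. For $j=a+1+i$ we have
$v_{i+1}/v_i\ge u_{j+1}/u_j$. In particular, the levels are $s$-doubling for a constant
$s$. As $\alpha$ is computable in polynomial time, there is a constant $c$ with
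\[
i^{\varepsilon/2}\le\log(v_{i+2}/v_i)\le i^c\qquad\text{for all large }i.
\]
For large $J$, the range $[J^{\varepsilon/2},(2J)^c]$ is covered by $O(\log J)$ intervals
$[L,1.1L]$ with integers $L\ge J^{\varepsilon/2}/2$. So for one such $L$, there are
$\Omega(J/\log J)$ $L$-steps between $J$ and $2J$. Thus, for every fixed $b$, infinitely
many $L$ have $12b$ $L$-steps below $2^L$. They can be found in time $2^{O(L)}$.

For such an $L$, take a formula with at most $n=b\lfloor L/60\rfloor$ clauses. Split it
into $b$ groups of at most $L/60$ clauses. Let $V_r$ be the set of satisfying assignments
to the at most $L/20$ variables of group $r$, and join consistent assignments by edges.
The formula is satisfiable if and only if this graph has a multicolored clique.
Lemmas~\ref{l:many}, \ref{l:sim} and~\ref{l:real} reduce this to $\alpha$-manipulation in
time $2^{O(L)}$. Given $n$, there are only $60$ values of $L$ to try. So for infinitely
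many $n$ we decide all such formulas in time $2^{O(n/b)}$, where the constant in the
exponent does not depend on $b$. For large $b$ this contradicts \ETHs. \qed

\subsection{Proof of Corollary~\ref{c:ex}}

The sequences in (1) and (2) have $w(N)\ge N-2$ for large $N$. For $\alpha_j=-j!$ we also
have $u_{j+1}>ku_j$ for $j\ge\max(k,2)$, so Theorem~\ref{t:alg} applies with $b\le k$.

In (3), $w(N)=O(\log N)$. With $a=2$, the levels are $1$-doubling and
$\log(v_{i+2}/v_i)=4i+16+o(1)$. So every large $L$ has at least $L/100$ $L$-steps. The
last reduction in the proof of Theorem~\ref{t:tri}, with $b=\lfloor L/1200\rfloor$, maps
formulas with $\Theta(L^2)$ clauses to instances of length $2^{O(L)}$ in time $2^{O(L)}$.
A running time of $N^{o(\log N)}$ would therefore refute ETH.

In (4), the sequences are concave with $w(N)=\Theta(\log^cN)$. The $c$th problem can be
solved in time $2^{O(\log^{c+1}N)}$. So it is not NP-hard under ETH, and for $c=1$ it is
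not in P by (3). By Theorem~\ref{t:depth}(2) and ETH, the $c'$th problem cannot be solved
in time $2^{o(\log^{\varepsilon c'}N)}$. Hence, if $\varepsilon c'>c+1$, it is not in P and
does not reduce to the $c$th problem. \qed

\section{Auxiliary Results}\label{a:aux}

\subsection{Proof of Lemma~\ref{l:real}}

Each level corresponds to one of the places $a+1,\dots,m$. In both kinds of instance, a bin
whose template consists of the places $j_1,\dots,j_k$ is satisfied exactly if the places it
receives are worth at most $\alpha_{j_1}+\dots+\alpha_{j_k}$ points.

The candidates are $p$, one candidate for each bin, and $a-1$ dummies, one of which is
called $z$. We set the scores by the usual rotation argument \citep[cf.][]{HHS}. For each
bin $t$ and each entry $j$ of its template, take a vote with $z$ first and $t$ in place
$j$. Add its $m-1$ other cyclic shifts, and add the vote itself with $z$ and $t$ exchanged.
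Relative to all other candidates, $t$ gains $\alpha_1-\alpha_j$ points and $z$ loses as
many. In the end $t$ leads $p$ by $k\alpha_1-(\alpha_{j_1}+\dots+\alpha_{j_k})$, and no dummy
leads $p$.

There are $k$ manipulators. Once they rank $p$ first, no dummy can beat $p$, so we may
assume that the dummies fill places $2,\dots,a$. Then $p$ wins exactly if the remaining
places solve the allocation instance. \qed

\subsection{Proof of Lemma~\ref{l:sim}}

Let $\Lambda=s\lceil\log(4kn)\rceil$, so that $v_{i-\Lambda}\le v_i/(4kn)$ for
$\Lambda\le i<n$. Put $h_0=J+\Lambda$. Call $v_i$ \emph{low} if $i<h_0$ and \emph{high}
otherwise. The bound on $n$ gives $\Lambda\le3s\sqrt n$, and hence $k(J+2\Lambda+3)\le n$.

\emph{Construction.} The full instance has $kh_0$ low items, and $k$ of them are the items
of $I$. Keep the bins of $I$. For each other low item, add a \emph{label bin} whose
template is initially that item. Add \emph{plain bins}, with initially empty templates,
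until there are $n$ bins. There are at least $n-kh_0\ge k(\Lambda+3)$ plain bins.

Now extend all templates to size $k$ by dealing out the high items in decreasing order. In
each round, every incomplete template receives one item. The bins are served in a fixed
order, with the plain bins last. The number of high items is exactly the number of missing
entries. Plain bins take part in all $k$ rounds. So at least $k(\Lambda+1)$ items are dealt
between two items of the same bin, and also after the last item of a bin that is not
plain. Consequently, if a template contains a high level $v_h$, then it contains it once,
and its smaller entries are at most $v_{h-\Lambda}$. These entries add up to at most
$v_h/(4n)$.

A solution of $I$ extends to the full instance: give every bin its dealt items, and every
label bin its own low item.

\emph{The high items are forced.} Conversely, take a solution of the full instance. No bin
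receives more than its template sum plus $v_{h_0}/(4n)$. For packing this is clear. For
covering, the total value of all items exceeds that of all templates by at most
$kv_J\le v_{h_0}/(4n)$.

We show by downward induction on $h\ge h_0$ that the copies of $v_h$ go to the bins they
were dealt to. Remove all items and template entries above $v_h$. A bin whose template
contains $v_h$ now receives less than $2v_h$, so it has at most one copy. Any other bin has
remaining template sum at most $v_{h-1}+v_h/(4n)$. This follows from the previous paragraph
but one if it still has a high entry. Otherwise its remaining template is empty, or is a
single low level, or is a template of $I$ and has sum at most $kv_J$. Such a bin receives at
most $v_{h-1}+v_h/(2n)$, which is less than $v_h$ by~\eqref{e:gap}. So the $k$ copies of $v_h$
go to the $k$ bins whose templates contain $v_h$.

\emph{The label bins.} Remove all high items and entries. Every label bin now has room $1$.
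If it does not hold its own item, exchange the item it holds with its own. The other bin
involved gets an item that is at least as large in a covering instance, and at most as large
in a packing instance. So we still have a solution, and one more label bin holds its own
item. In the end the bins of $I$ hold exactly the items of $I$. \qed

\section{Proofs of the Reductions}\label{a:red}

For a 3DM instance let $B=3K^2+1$, and let $\sigma_r$ be the sum of the elements of $I_r$. Put
\[
\omega_t=B^2t_1+Bt_2+t_3<B^3,\qquad \Omega=B^2\sigma_1+B\sigma_2+\sigma_3 .
\]
For a set $S$ of $K$ triples, the coordinate sums $\sigma_r(S)=\sum_{t\in S}t_r$ are less than
$B$. So $\sum_{t\in S}\omega_t$ compares with $\Omega$ as
$(\sigma_1(S),\sigma_2(S),\sigma_3(S))$ compares lexicographically with
$(\sigma_1,\sigma_2,\sigma_3)$. For a perfect matching the two are equal.

In each construction, $k$ is the total room, and we add \emph{filler} items until there are
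$k$ items. If the prescribed number of some item is negative, we output a fixed negative
instance. This is correct, because a solution of the source instance always yields a
distribution with the prescribed numbers.

\subsection{Proof of Lemma~\ref{l:convex}}

Let $c_t=B^3-\omega_t$, $T=KB^3-\Omega$ and $\ell=K^2+K+1$. There is one bin for each triple
$t$, of room $1+c_t+\ell$. Choose positive levels $H>F>A>e_1>\dots>e_{3K}$, each more than $k$
times the next. It suffices to space them $s\lceil\log(k+1)\rceil$ indices apart. The template
of $t$ consists of one $H$, $c_t$ copies of $A$, $K^2$ copies of $e_{t_1}$, $K$ copies of
$e_{t_2}$, and one $e_{t_3}$. The items are $K$ copies of $H$, $T$ copies of $A$, and $K^2$, $K$
or $1$ copies of $e_j$ for $j$ in $I_1$, $I_2$ or $I_3$, respectively. The filler is $F$.

Given a perfect matching, its bins receive their templates, and all other bins receive only
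fillers.

Conversely, take a solution. No bin holds two copies of $H$. Let $S$ be the set of the $K$ bins
that hold one, and put $c=\sum_{t\in S}c_t$. A bin $t\in S$ holds no $F$ and at most $c_t$
copies of $A$. The bins outside $S$ hold all fillers, and have room for exactly $T-c$ further
items. So $c\le T$, that is, $\sum_{t\in S}\omega_t\ge\Omega$. At least $T-c$ copies of $A$ lie
outside $S$, and they use up this room. Hence each $t\in S$ holds exactly $c_t$ copies of $A$
and $\ell$ of the items $e_j$, and all items $e_j$ lie in $S$.

For $i\le K$, the $iK^2$ items $e_1,\dots,e_i$ fit only into bins with $t_1\le i$. Since
$iK^2>(i-1)\ell$, there are at least $i$ such bins in $S$. Thus $\sigma_1(S)\le\sigma_1$, with
equality only if the first coordinates in $S$ are all different. Since
$\sum_{t\in S}\omega_t\ge\Omega$, equality holds. By induction on $i$, all copies of $e_i$ lie in
the bin with $t_1=i$, for the bins with $t_1<i$ have too little capacity left. Remove these
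items. The same argument, with $iK>(i-1)(K+1)$ and then with $i>i-1$, applies to the second and
third coordinates. So $S$ is a perfect matching. \qed

\subsection{Proof of Lemma~\ref{l:one}}

Let $A=v_i$, $A'=v_{i+1}$ and $U=3iK$. The pair may have near-relations with small
coefficients, and we first choose levels that avoid them.

\emph{Choosing the levels.} Call a number \emph{tiny} if it is positive, less than $A/(2U)$, and
of the form $|xA+yA'|$ for integers $x,y$ with $|y|\le U$. Then $y\ne0$, and we can list all tiny
numbers in polynomial time. For two of them,
\[
|xy'-x'y|\,A=|y'(xA+yA')-y(x'A+y'A')|<A .
\]
So both sides vanish, and the two numbers have ratio $|y/y'|\le U$. Thus all tiny numbers lie in
one interval $[\eta,U\eta]$.

We need positive levels $e_1>\dots>e_{3K}$, each at least twice the next, such that
$2e_1<A/(2U)$ and no tiny number lies in $[e_{3K}/(2K),\,2e_1]$. Put
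$\Lambda=s\lceil\log(8KU)\rceil$. Consider two chains of $3K$ levels that descend in steps of $s$
indices. The first starts at index $i-\Lambda$, and the second starts $\Lambda$ indices below the
end of the first. The hypothesis on $i$ guarantees that both exist. Their two forbidden intervals
are separated by a factor of at least $2U$. So one of them misses $[\eta,U\eta]$, and we use that
chain. Note that $\sum_je_j<2e_1<A$, and that different subsets of the chain have sums differing
by at least $e_{3K}$.

\emph{Construction.} Let $M=U+1$, $C=MB^3$, $c_t=M\omega_t$ and $T=M\Omega$. The template of the bin
for triple $t$ consists of the share of weight $c_t$ and the entries $e_{t_1},e_{t_2},e_{t_3}$.
Since $g\le R+2$, the total room $k$ is polynomial. Choose a level $H>kA'$, which can be done
$s\lceil\log(k+1)\rceil$ indices above $A'$. The items are $q-K$ copies of $H$, the supply for $K$
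bins and target $T$, and one copy of each $e_j$. The filler is $0$.

Given a perfect matching, its bins receive their templates, and every other bin receives one $H$
and fillers.

\emph{Soundness.} In a solution, choose a set $S$ of $K$ bins that hold no $H$. Let $t\in S$ hold
$a_t$ copies of $A'$. Lemma~\ref{l:bal}(1) with $\ell=3$, together with~\eqref{e:gap}, gives
$a_t\ge c_t-3i$ and
\[
T\le\sum_{t\in S}c_t\le\sum_{t\in S}a_t+U\le T+U .
\]
Both $T$ and the $c_t$ are multiples of $M>U$, so $\sum_{t\in S}c_t=T$. Hence
$\sigma_r(S)=\sigma_r$ for $r=1,2,3$, and $|a_t-c_t|\le U$ for all $t\in S$.

Let $\delta_t$ be the value that $t$ receives from the supply, minus the value of its share. Then
$\sum_{t\in S}\delta_t\le0$, and $\delta_t>-2e_1$ because $t$ is covered. If $\delta_t<0$, then
$|\delta_t|$ is tiny, and so it is less than $e_{3K}/(2K)$ by the choice of the chain. It follows
that $\delta_t<e_{3K}/2$ for all $t\in S$. So the chain items of $t$ have value more than
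$e_{t_1}+e_{t_2}+e_{t_3}-e_{3K}/2$, and therefore at least $e_{t_1}+e_{t_2}+e_{t_3}$.

In particular, $t$ holds some $e_{j_t}$ with $j_t\le t_1$. The $K$ indices $j_t$ are different, so
they are exactly the elements of $I_1$. As $\sigma_1(S)=\sigma_1$, we get $j_t=t_1$ for all $t$.
Remove these items and repeat the argument for $I_2$ and $I_3$. So $S$ is a perfect matching. \qed

\subsection{Proof of Lemma~\ref{l:many}}

\emph{Weights.} Number the vertices of each class by elements of $\{1,\dots,V\}$, where
$V\le2^{L/20}$. For $e\in\{1,2\}$, let $\varphi_e(j,x)=x^e$ if $j<b$, and
$\varphi_e(b,x)=(b-1)(V^e-x^e)$. With $B_1=b2^b$ and $B_2=b^2V$, put
\begin{align*}
c(j,x)&=2^{j-1}+B_1\varphi_1(j,x)+B_1B_2\varphi_2(j,x),\\
T&=2^b-1+B_1(b-1)V+B_1B_2(b-1)V^2 .
\end{align*}
All these numbers are at most $C=b^42^bV^3\le2^{0.3L}$. They have the following property.
\begin{quote}
$(*)$ The weights of $b$ pairs $(j,x)$ add up to $T$ if and only if their first components are all
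different and their second components are all equal.
\end{quote}
Sufficiency is immediate. For necessity, note that no carries occur between the three terms, so
each term gives its own equation. A sum of $b$ powers of two equals $2^b-1$ only if they are all
different. Writing $x_j$ for the partner of $j$, the other two equations say that
$\sum_{j<b}x_j^e=(b-1)x_b^e$ for $e=1,2$. Hence $\sum_{j<b}(x_j-x_b)^2=0$.

\emph{Levels.} Each $L$-step $i$ contains a \emph{wide} pair $(v_i,v_{i+2})$. It also contains a
\emph{narrow} pair of consecutive levels with ratio at most $2^{0.55L}$. Keep every fourth of the
given steps, and number these $3b$ steps from the top. Consecutive ones are separated by a factor of
at least $2^{3L}$. For $r=1,\dots,b$, step $2r-1$ provides a level $H_r$, step $2r$ provides the wide
pair of \emph{row} $r$, and step $2b+r$ provides the narrow pair of \emph{column} $r$.

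\emph{Construction.} There is a bin $(r,j,x,y)$ for all $x\in V_r$ and $y\in V_j$ such that either
$r\ne j$ and $xy$ is an edge, or $r=j$ and $x=y$. Its template consists of the share of weight
$c(j,x)$ for row $r$ and the share of weight $c(r,y)$ for column $j$. Let $q_r$ be the number of bins
in row $r$. The items are $q_r-b$ copies of $H_r$ for each $r$, and the supply for $b$ bins and target
$T$ for each row and each column. The filler is $0$.

A column share has at most $\ell=2^{0.86L}$ entries, a row share has at most $2^{1.41L}$ entries, and
there are at most $b^2V^2$ bins. So $k\le2^{2L}$. Therefore the items below any kept step have total
value less than its lowest level, and $H_r$ alone covers any bin of row $r$.

Given a clique $x_1,\dots,x_b$, the bins $(r,j,x_r,x_j)$ receive their templates, which by $(*)$ uses
exactly the supplies. Every other bin of row $r$ receives one $H_r$ and fillers.

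\emph{Soundness.} Take a solution, and go through the rows in order. Suppose that all items larger than
$H_r$ lie in earlier rows. Choose a set $S_r$ of $b$ bins of row $r$ that hold no $H_r$. The wide pair
has $A'-A\ge(2^L-1)A>\ell A$, so Lemma~\ref{l:bal}(2) applies. Thus each bin of $S_r$ holds exactly its
row share, these shares exhaust the supply of the row, and their weights add up to $T$. The other
$q_r-b$ bins of the row cannot be covered by smaller items, so they hold all copies of $H_r$. This
continues the induction. By $(*)$, $S_r$ has one bin in each column, and all its bins have the same
third component $x_r$.

Remove the row shares from the bins of $S_1\cup\dots\cup S_b$, and go through the columns in order.
Column $j$ contains $b$ of these bins. By induction, the supplies of the earlier columns lie in those
columns. Lemma~\ref{l:bal}(2) with $\ell=0$ shows that the $b$ bins exhaust the supply of column $j$,
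and that their column weights add up to $T$. By $(*)$, they all have the same fourth component. The bin
in row $j$ shows that this component is $x_j$. So $(r,j,x_r,x_j)$ is a bin for all $r$ and $j$, which
means that $x_1,\dots,x_b$ is a clique. \qed

\end{document}
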